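\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,mathtools,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\roman*),font=\normalfont}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Uin}{U_{\mathrm{in}}}
\newcommand{\Uout}{U_{\mathrm{out}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Limit shape and front of an angle-dependent\\ branching Brownian motion}
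\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study branching Brownian motion in $\R^d$, $d\ge2$, whose branching rate $b(\theta)$ is a decreasing function of the angle $\theta$ to a fixed axis, with $1-b(\theta)\sim\beta\theta^\alpha$ as $\theta\to0$. For $d=2$ and $\alpha\in(2/3,2)$, Berestycki, Geldbach and Pain located the tip of the cloud up to a tight error. We describe the rest of the front, for every $\alpha>0$. The rescaled cloud has a limit shape given by an ordinary differential equation, and off the axis it advances strictly faster than the local speed $\sqrt{2b(\theta)}$. In every direction $\theta\in(0,\pi)$, the particles seen from an explicit point converge in law to a randomly shifted cluster process, and the front has Gumbel fluctuations. The delay behind the linear term is polynomial for $\alpha<2$, logarithmic with a direction-dependent exponent for $\alpha=2$, and contains a $\log\log t$ term for $\alpha>2$. The random shifts of all these directions come from a single one-parameter family of martingales.
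\end{abstract}

{\noindent\bf Mathematics Subject Classification:} 60J80, 60G70, 35K08, 35J10.\\
{\bf Keywords:} Branching Brownian motion, limit shape, extremal process, inhomogeneous environment.

\tableofcontents

\section{Introduction}

\subsection{Model and main results}

The front of one-dimensional branching Brownian motion (BBM) is known in great detail. It sits at $\sqrt2t-\frac{3}{2\sqrt2}\log t$, its fluctuations are Gumbel up to a random shift, and the particles around it converge to a cluster process \cite{Bra83,LS87,ABBS13,ABK13}. In a multidimensional environment which is not homogeneous, the front is a hypersurface. One then wants to know its shape, and what replaces these results at each of its points.

Berestycki, Geldbach and Pain \cite{BGP} introduced a model in which the branching rate depends on the direction, and found a polynomial slowdown of the particle furthest from the origin. That particle lies in the most favourable direction. Their simulations display a whole anisotropic cloud, and this cloud is the subject of the present paper.

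Let $d\ge2$. For $x\in\R^d\setminus\{0\}$, write $r=|x|$ and let $\theta=\theta(x)\in[0,\pi]$ be the angle between $x$ and the first basis vector $e_1$. The process starts from one particle at the origin. Particles move as independent standard Brownian motions, and a particle at $x$ splits into two at rate $b(\theta(x))$. As in \cite{BGP}, $\cN(t)$ is the set of particles alive at time $t$. The position of $u\in\cN(t)$ is $X_u(t)\in\R^d$. Our assumptions are the following.
\begin{enumerate}[label=(A\arabic*),leftmargin=35pt]
\item\label{A1} $b\colon[0,\pi]\to[0,1]$ is continuous. On $(0,\pi)$ it is $C^3$ and $b'<0$.
\item\label{A2} There are $\alpha,\beta>0$ and $\alpha'>\alpha$, $\alpha'\ge2$, such that $b(\theta)=1-\beta\theta^\alpha+O(\theta^{\alpha'})$ as $\theta\to0$, and this expansion can be differentiated three times.
\end{enumerate}
They hold for the rates $b(\theta)=1-\sin^\alpha(\theta/2)$ simulated in \cite{BGP}, for every $\alpha>0$.

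For $E\ge1$, put $v=\sqrt{2(E-1)}$ and let $g_E$ be the increasing solution on $[0,\pi]$ of
\begin{equation}\label{eq:eik}
g_E^2+(g_E')^2=2(E-b),\qquad g_E(0)=v
\end{equation}
(see Lemma~\ref{lem:g}). Define the speed in direction $\theta$ and the associated shape by
\begin{equation}\label{eq:speed}
w(\theta)\coloneqq\inf_{E>1}\frac{E}{g_E(\theta)},\qquad
\cC\coloneqq\{0\}\cup\{x\ne0:|x|\le w(\theta(x))\}.
\end{equation}
For $\theta\in(0,\pi)$ the infimum is attained at a unique point $E(\theta)$, and $1\vee2b(\theta)<E(\theta)<2$ (Lemma~\ref{lem:speed}).

\begin{thm}\label{thm:shape}
Assume \ref{A1} and \ref{A2}. As $t\to\infty$, the set $\{X_u(t)/t:u\in\cN(t)\}$ converges in probability to $\cC$ in the Hausdorff distance. The function $w$ is continuous, $w(0)=\sqrt2$, $w\ge1/\sqrt2$, and $w(\theta)>\sqrt{2b(\theta)}$ for every $\theta\in(0,\pi)$.
\end{thm}

We next give the position of the front up to $O(1)$. Set $\kappa\coloneqq\frac{2\alpha}{2+\alpha}\wedge1$. For $\theta\in(0,\pi)$, with $E=E(\theta)$, let
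\begin{equation}\label{eq:m}
m_\theta(t)\coloneqq w(\theta)t-\sum_{1\le k<1/\kappa}c_k(\theta)t^{1-k\kappa}
-\frac{(\gamma_E+\frac12)\log t+\gamma'\log\log t}{g_E(\theta)},
\end{equation}
where
\begin{equation}\label{eq:gamma}
\gamma_E\coloneqq\begin{cases}
\frac{d-2+\kappa}{2}+\rho_E&\text{if }\alpha<2,\\[3pt]
\frac{d-1}{4}\Bigl(1+\sqrt{1+\frac{4\beta}{E-1}}\Bigr)&\text{if }\alpha=2,\\[3pt]
\frac{d-1}{2}&\text{if }\alpha>2,
\end{cases}
\qquad
\gamma'\coloneqq\begin{cases}0&\text{if }\alpha\le2,\\ \frac{\alpha+d-3}{2(\alpha-2)}&\text{if }\alpha>2.\end{cases}
\end{equation}
The sum in \eqref{eq:m} is empty for $\alpha\ge2$. For $\alpha<2$, let $\lambda$ be the lowest eigenvalue of $-\frac12\Delta+\beta|\cdot|^\alpha$ on $\R^{d-1}$. Then
\begin{equation}\label{eq:c1}
c_1(\theta)=\frac{\lambda\,w(\theta)^{1-\kappa}}{(1-\kappa)\,v\,g_E(\theta)}\exp\Bigl(-(1-\kappa)\int_0^\theta\frac{g_E}{g_E'}\Bigr).
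\end{equation}
Further terms occur only for $\alpha<2/3$, and their coefficients are given by the finite recursion \eqref{eq:ak} and by \eqref{eq:ck}. Finally, $\rho_E=0$ unless $\alpha=2/(2n-1)$ for an integer $n\ge2$, that is $\kappa=1/n$. In this \emph{resonant} case,
\[
\rho_E\coloneqq\binom{1/2}{n}(2\lambda)^n\Bigl(v^{1-2n}+(-1)^n\bigl(1-\tfrac\kappa2\bigr)(2\beta)^{1/2-n}\Bigr).
\]

The limit process is as follows. Put $S_E(x)\coloneqq|x|g_E(\theta(x))$. Let $e$ be a unit vector with angle $\theta\in(0,\pi)$, and let $E=E(\theta)$ and $\xi=\xi_e\coloneqq\nabla S_E(e)$. Given $a>0$, start a BBM with \emph{constant} rate $b(\theta)$ from a Poisson process of intensity $ae^{-EL-\xi\cdot y}\diff y$, and run it for a time $L$. As $L\to\infty$, it converges in law to a nonzero, infinitely divisible point process $\Pi_e(a)$ (Lemma~\ref{lem:Pi}).

We will also construct a positive solution $h_E$ of $\frac12\Delta h+bh=Eh$ with $h_E(0)=1$ (Proposition~\ref{prop:green}), for which
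\[
W^E_t\coloneqq e^{-Et}\sum_{u\in\cN(t)}h_E(X_u(t))
\]
is a martingale. Its almost sure limit is denoted by $W^E$.

\begin{thm}\label{thm:main}
Assume \ref{A1} and \ref{A2}. For each $\theta\in(0,\pi)$ we have $W^{E(\theta)}>0$ almost surely, and there is a constant $C_\theta>0$ such that the following holds. If $e$ is a unit vector with angle $\theta$, then
\[
\cE^e_t\coloneqq\sum_{u\in\cN(t)}\delta_{X_u(t)-m_\theta(t)e}\ \xrightarrow[t\to\infty]{\text{law}}\ \Pi_e\bigl(C_\theta W^{E(\theta)}\bigr)
\]
for the vague topology. The convergence holds jointly with the BBM and for any finite set of such directions. Given the BBM, the limits in distinct directions are independent.
\end{thm}

Let $M_t(e)$ be the largest value of $X_u(t)\cdot e$ among the particles within distance $1$ of the line $\R e$.

\begin{cor}\label{cor:gumbel}
In the setting of Theorem~\ref{thm:main}, there is $C'_\theta>0$ such that, for all $y\in\R$,
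\[
\lim_{t\to\infty}\P\bigl(M_t(e)\le m_\theta(t)+y\bigr)=\E\exp\bigl(-C'_\theta W^{E(\theta)}e^{-g_{E(\theta)}(\theta)y}\bigr).
\]
\end{cor}

The transition at $\alpha=2$, predicted in \cite{BGP} for the tip, is therefore felt along the entire front, although the rate is smooth away from the axis. For $d=2$, inserting $\theta=0$ and $E=2$ in \eqref{eq:c1} gives the coefficient $\vartheta_1/\sqrt2$ of \cite{BGP}. The random shift depends on $e$ only through the number $E(\theta)$. In particular, in the plane, the two sides of the front have the same shift, although they are at a distance of order $t$ from each other.

\subsection{Related work}

The model is that of \cite{BGP}. There, $\max_u|X_u(t)|$ is shown to be tight around an explicit centering for $d=2$ and $\alpha\in(2/3,2)$, with no monotonicity or symmetry assumption on $b$. The exponent $\kappa$, the transverse scale $r^{\kappa/2}$ and the role of the eigenvalue $\lambda$ were identified in that paper. We use these ideas but none of its estimates.

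\paragraph{Multidimensional BBMs.}
For a constant rate, the maximal norm and its extremal process are described in \cite{Mal15,KLZ23,BKLMZ24}. The random shift is then a function on the sphere, which is nowhere locally bounded \cite{GMR}, in contrast with Theorem~\ref{thm:main}. A shape theorem in periodic media is proved in \cite{Are}. For a compactly supported rate, Hebbar and Koralov \cite{HK} deduce a mixed Poisson limit in bounded windows at the front from sharp heat kernel asymptotics. We also go through the heat kernel, but our potential does not decay and our limit has clusters.

\paragraph{Inhomogeneous BBMs on the line.}
Growth along paths in a space-dependent rate is studied in \cite{BBHHR15}, and periodic rates in \cite{LTZ22}. Closest to our mechanism is the work of Hanigk and Hartung \cite{HH} on a rate taking different values on the two half-lines. Their extremal particles first multiply on the favourable side and then cross the other side unusually fast. Clusters produced by such fast particles also appear in \cite{BH14,BBCM22}, and equilibria obtained from exponential Poisson intensities are studied in \cite{Kab}.

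\paragraph{PDEs.}
Formula \eqref{eq:speed} is in the spirit of \cite{GF79}. Fisher--KPP spreading in direction-dependent media is treated in \cite{BN22}. A Fisher--KPP solution started near the origin describes a BBM started far away, so its ancestral lines run in the direction opposite to ours. Potentials homogeneous of degree zero and their eikonal equation have been studied in scattering theory \cite{Her91,HMV,CS}. Here we work outside the spectrum, and the critical point of the potential may be degenerate or singular. WKB expansions, their matching with a boundary layer, and Agmon's exponential bounds \cite{Agm82} are classical tools which we use throughout.

\subsection{Heuristics and structure of the paper}

The mean density of particles at $x$ at time $t$, starting from $y$, is the symmetric kernel
\[
p_t(y,x)=p^0_t(x-y)\,\E_y\Bigl[\exp\Bigl(\int_0^tb(\theta(B_s))\diff s\Bigr)\Bigm|B_t=x\Bigr],
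\]
where $B$ is a Brownian motion and $p^0_t$ is its density. The paths which dominate $p_t(0,x)$ obey Newton's law with potential $b$, so their energy $E=\frac12|\text{velocity}|^2+b$ is conserved. They follow the gradient of $S_E$, which solves $|\nabla S_E|^2=2(E-b)$. They leave the origin along the axis and then bend away from it. Hence $\log p_t(0,x)\approx\min_E(Et-S_E(x))$, and this vanishes when $|x|=w(\theta)t$.

Along such a path the population grows at rate $2b-E$. This rate is first positive and then negative, and its integral is zero when the path ends on the front. The path thus carries exponentially many particles at all intermediate times, and no barrier is needed. The front should be where $p_t(0,x)$ is of order one. Its shift is produced at the beginning of the path, and its clusters at the end.

The difficulty is to compute $p_t(0,x)$ up to a factor $1+o(1)$, because all paths start where $b$ is critical. For $\alpha<2$ they stay on the axis for a positive fraction of the time, and pay $\lambda r^{-\kappa}$ per unit time for this confinement. For $\alpha=2$ their angle at bounded times is a negative power of $t$, and for $\alpha>2$ it is a negative power of $\log t$. This explains the three regimes in \eqref{eq:m}.

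Section~\ref{sec:eik} studies \eqref{eq:eik}. Section~\ref{sec:approx} builds an approximate solution of the stationary equation, and Section~\ref{sec:green} shows that it gives the exact asymptotics of the Green function. In Section~\ref{sec:heat} we return to $p_t$ by a local limit theorem, and we prove that branching at intermediate times is negligible. The main results follow in Section~\ref{sec:proofs}.

\subsection{Open questions and remarks}

\begin{enumerate}
\item Theorem~\ref{thm:main} excludes the two directions of the axis. At the tip $E=2$, and the path no longer carries exponentially many particles. At $\theta=\pi$, several optimal paths can meet. It would be interesting to describe the crossover to these two directions.
\item If $b$ is not monotone, an optimal path may enter a better environment while carrying few particles. We then expect arcs of directions with a delay of order $t^{1/3}$.
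\item Without axial symmetry, \eqref{eq:eik} becomes a PDE on the sphere, which may have caustics. We expect Theorem~\ref{thm:main} to have an analogue away from them, as long as $b$ decreases along optimal paths.
\end{enumerate}

\subsection{Notation}

The letters $C,c,\eta$ stand for positive constants whose values may vary, and $\eta$ is a small exponent. We write $b(x)$ for $b(\theta(x))$, and $P_t$ for the semigroup with kernel $p_t$. The index $E$ is often omitted, and a dot denotes $\partial_E$. Estimates are uniform for $E$ in compact subsets of $(1,\infty)$. We set
\[
\cL\coloneqq\tfrac12\Delta+b-E,\qquad \nu\coloneqq1-\kappa/2,\qquad\zeta\coloneqq\theta r^\nu,\qquad\alpha_*\coloneqq\alpha\vee(1+\alpha/2).
\]
Since $E-b\ge E-1>0$, the maximum principle for $\cL$ holds in unbounded domains, for subsolutions which are bounded above.

We use two interior estimates from \cite[Chapter VI]{Lie96}. Let $f\ge0$ solve $\partial_\sigma f=\frac12\Delta f+A_1\cdot\nabla f+A_2f+A_3$ in a fixed cylinder, with bounded $A_1,A_2,A_3$. \emph{Harnack's inequality} bounds $f$ at an interior point by $C(\inf f+\|A_3\|_\infty)$, the infimum being over an interior compact set at later times. If $A_3=0$, the \emph{H\"older estimate} bounds the supremum and a H\"older norm of $f$ on interior compact sets by $C\|f\|_{L^1}$. The constants depend only on the sets and on the bounds for $A_1,A_2$.

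\section{The eikonal equation}\label{sec:eik}

\subsection{Regularity}

Let $\mu$ be equal to $\sqrt{2\beta}$, $\frac12(\sqrt{v^2+8\beta}-v)$ or $\alpha\beta/v$, according as $\alpha<2$, $\alpha=2$ or $\alpha>2$.

\begin{lem}\label{lem:g}
For $E\ge1$, \eqref{eq:eik} has a unique nondecreasing $C^1$ solution, and $g'>0$ on $(0,\pi)$. For $E>1$ the following holds.
\begin{enumerate}
\item As $\theta\to0$, we have $g'=\mu\theta^{\alpha_*-1}(1+O(\theta^\eta))$, $g''=O(\theta^{\alpha_*-2})$ and $g'''=O(\theta^{\alpha_*-3})$. If $\alpha<2$, then $g''=\frac\alpha2\mu\theta^{\alpha/2-1}(1+O(\theta^\eta))$.
\item For $\theta\in(0,\pi)$, $g$ is $C^2$ in $E$, and analytic if $\alpha<2$. The functions $\dot g$ and $\ddot g$ are continuous in $(E,\theta)$, and
\begin{equation}\label{eq:gdot}
g\dot g+g'\dot g'=1,\qquad 1/g\le\dot g\le1/v,\qquad\ddot g<0.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
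The equation $g'=(2(E-b)-g^2)_+^{1/2}$ with $g(0)=v$ has a solution by Peano's theorem. Its right-hand side is nonincreasing in $g\ge0$. This gives uniqueness, continuity in $E$, and a comparison principle: if $\tilde g(0)\le v$ and $\tilde g^2+\tilde g'^2\le2(E-b)$, then $\tilde g\le g$. The function $2(E-b)-g^2$ vanishes at $0$, and has derivative $-2b'>0$ wherever it is nonpositive in $(0,\pi)$. It is therefore positive on $(0,\pi)$. Thus $P\coloneqq g'$ is positive there, and
\begin{equation}\label{eq:P}
PP'+gP=-b'.
\end{equation}

\textit{Case $\alpha<2$.} Write $P=\theta^{\alpha/2}f$ and $I(\theta)=\int_0^\theta s^{\alpha/2}f(s)\diff s$. The equation reads
\[
f=\bigl(2(1-b)\theta^{-\alpha}-\theta^{-\alpha}(2vI+I^2)\bigr)^{1/2}.
\]
Since $\theta^{-\alpha}I=O(\theta^{1-\alpha/2}\|f\|_\infty)$, the right-hand side is a contraction of a small ball around $\mu$ in the continuous functions on a short interval $[0,\theta_0]$. This remains true for $v$ in a complex neighbourhood of a compact subset of $(0,\infty)$. Hence $f=\mu+O(\theta^\eta)$ is analytic in $E$. Beyond $\theta_0$ the equation is regular, so analyticity persists. The rest of (i) follows from \eqref{eq:P} and its derivative.

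Differentiating \eqref{eq:eik} in $E$ gives
\begin{equation}\label{eq:transport}
P\dot g'+g\dot g=1,\qquad P\ddot g'+g\ddot g=-\dot g^2-\dot g'^2.
\end{equation}
Together with $\dot g(0)=1/v$ and $\ddot g(0)<0$, this gives \eqref{eq:gdot}.

\textit{Case $\alpha\ge2$.} Put $P_\pm=\mu\theta^{\alpha-1}(1\pm\theta^\eta)$. For small $\eta$, the expression $P_\pm P_\pm'+gP_\pm+b'$ has the sign $\pm$ near $0$. By \eqref{eq:P}, $P-P_+$ and $P_--P$ are then decreasing wherever they are nonnegative. They vanish at $0$, so $P_-\le P\le P_+$ near $0$. For $\alpha=2$, (i) now follows from \eqref{eq:P} and its derivative.

Suppose that $PY'+aY=H$ near $0$, with $a\ge c>0$. If $Y$ is bounded, or if $\alpha>2$ and $Y$ is polynomially bounded in $1/\theta$, then
\begin{equation}\label{eq:voc}
Y(\theta)=\int_0^\theta\exp\Bigl(-\int_s^\theta\frac aP\Bigr)\frac{H(s)}{P(s)}\diff s.
\end{equation}
So $Y(\theta)$ is an average of $H/a$ over $(0,\theta)$. For $\alpha>2$ the mass of $(0,s)$ decays faster than any power of $s/\theta$, so $H=O(\theta^m)$ implies $Y=O(\theta^m)$ for every real $m$. In that case \eqref{eq:P} gives $P'\to0$ as $\theta\to0$, and
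\[
PP''+(g+P')P'=-b''-P^2,\qquad PP'''+(g+3P')P''=-b'''-3PP'.
\]
These two equations prove (i).

For (ii), take $E_1\neq E_2$, and let $\bar g$ and $\bar P$ be the means of the corresponding functions. The quotient $Q=(g_{E_1}-g_{E_2})/(E_1-E_2)$ solves $\bar PQ'+\bar gQ=1$. Letting $E_2\to E_1$ in \eqref{eq:voc} shows that $\dot g$ exists, is continuous, is an average of $1/g$, and solves the first equation in \eqref{eq:transport}. Next, $Y=Q-1/\bar g$ solves $\bar PY'+\bar gY=\bar P^2/\bar g^2$. Hence $Y=O(\bar P^2)$ near $0$, and $Q'=-\bar gY/\bar P$ is bounded. So is $\dot g'$. The difference quotient of $\dot g$ solves
\[
P_{E_1}Y'+g_{E_1}Y=-Q\dot g_{E_2}-Q'\dot g'_{E_2},
\]
whose right-hand side is bounded. We can pass to the limit in \eqref{eq:voc} again, and find that $\ddot g$ is continuous and negative.
\end{proof}

\subsection{The speed}

\begin{lem}\label{lem:speed}
The function $w$ has the properties stated in Theorem~\ref{thm:shape}. For $\theta_0\in(0,\pi)$, the infimum in \eqref{eq:speed} is attained at a unique $E=E(\theta_0)$, and $1\vee2b(\theta_0)<E<2$. For this $E$, the function $D\coloneqq E\dot g-g$ is continuous and positive on $[0,\theta_0)$, and vanishes at $\theta_0$.
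\end{lem}

\begin{proof}
We have $g_E,g_E'\le\sqrt{2E}$. So $1/w=\sup_Eg_E/E$ is Lipschitz and at most $\sqrt2$. Also $1/w(0)=\sup_Ev/E=1/\sqrt2$.

As $E\to\infty$, $g_E(\theta_0)/E$ tends to $0$. We check that its supremum is not approached as $E\downarrow1$ either. By monotonicity of $b$ we have $g_1\le\theta\sqrt{2(1-b)}$, so $g_1/g_1'$ is bounded on $(0,\theta_0]$. The function $j=\exp(-\int_0^\cdot g_1/g_1')$ satisfies $g_1j+g_1'j'=0$. Therefore $\tilde g=g_1+cvj$ satisfies
\[
\tilde g^2+\tilde g'^2=2(1-b)+c^2v^2(j^2+j'^2)\le2(E-b)
\]
on $[0,\theta_0]$, if $c$ is small. By comparison, $g_E(\theta_0)\ge g_1(\theta_0)+c\sqrt{E-1}$, and so $g_E(\theta_0)/E>g_1(\theta_0)$ for $E$ close to $1$. Hence a maximizer exists in $(1,\infty)$. It solves $D(\theta_0)=0$, and it is unique because $\dot D=E\ddot g<0$.

By \eqref{eq:eik} and \eqref{eq:gdot}, $g'D'+gD=2b-E$ and $D(0)=(2-E)/v$. Let $J>0$ solve $J'/J=g/g'$. Then $(JD)'$ has the sign of $2b-E$, which is strictly decreasing. If $E\ge2$, then $D<0$ on $(0,\pi)$, which is excluded. If $E<2$, then $JD$ starts from a nonnegative value, increases while $2b>E$, and decreases afterwards. Thus $D(\theta_0)=0$ forces $2b(\theta_0)<E$ and $D>0$ on $[0,\theta_0)$.

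Finally, $\xi=\nabla S_E(e)$, for $e$ of angle $\theta_0$, satisfies
\begin{equation}\label{eq:fast}
\tfrac12|\xi|^2=E-b(\theta_0)>b(\theta_0),\qquad \xi\cdot e=g_E(\theta_0).
\end{equation}
Hence $w(\theta_0)\ge E/|\xi|=(b(\theta_0)+\frac12|\xi|^2)/|\xi|>\sqrt{2b(\theta_0)}$.
\end{proof}

\subsection{Higher order terms}

Put $a_0\coloneqq g$, and assume in this subsection that $\alpha<2$. Define $v_k$ and $\mu_k$ by the power series
\[
\sqrt{v^2+2\lambda z}=\sum_{k\ge0}v_kz^k,\qquad\sqrt{2\beta-2\lambda z}=\sum_{k\ge0}\mu_kz^k.
\]
Let $\1_{\rm res}$ be the indicator of the resonant case $\kappa=1/n$, so that $\rho_E=\1_{\rm res}(v_n+\nu\mu_n)$. The number $\epsilon_k\coloneqq1+\alpha/2-k\alpha=(1-k\kappa)/\nu$ is positive exactly when $k<1/\kappa$.

Write $T_{ij}=(1-i\kappa)(1-j\kappa)a_ia_j+a_i'a_j'$. For $1\le k<1/\kappa$, define $a_k(\theta)$ recursively by
\begin{equation}\label{eq:ak}
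\sum_{i+j=k}T_{ij}=0,\qquad a_k(0)=\frac{v_k}{1-k\kappa}.
\end{equation}
Define $a_*$, up to an additive constant, by
\begin{equation}\label{eq:astar}
2\gamma_Eg+2g'a_*'+\1_{\rm res}\sum_{0<i<n}T_{i,n-i}=(d-1)g+g''+(d-2)g'\cot\theta.
\end{equation}

\begin{lem}\label{lem:ak}
The functions $a_k$ are well defined on $[0,\pi)$ and analytic in $E$. With $\gamma_*\coloneqq\frac\alpha4+\frac{d-2}2+\1_{\rm res}\mu_n$, as $\theta\to0$,
\[
a_k'=\mu_k\theta^{\epsilon_k-1}(1+O(\theta^\eta)),\quad a_k''=O(\theta^{\epsilon_k-2}),\quad a_*'=\gamma_*\theta^{-1}+O(\theta^{\eta-1}),\quad a_*''=O(\theta^{-2}).
\]
\end{lem}

\begin{proof}
Equation \eqref{eq:ak} is the linear equation
\[
a_k'=-(1-k\kappa)\frac{g}{g'}a_k-\frac1{2g'}\sum_{0<i<k}T_{i,k-i}.
\]
By induction, its coefficients are $O(\theta^{-\alpha/2})$ and $O(\theta^{\epsilon_k-1})$, also for complex $E$. They are integrable at $0$, which gives existence and analyticity. For $k=1$, the leading term on the right is $-(\lambda/\mu)\theta^{-\alpha/2}=\mu_1\theta^{\epsilon_1-1}$. For $k\ge2$, it comes from the products $a_i'a_{k-i}'$, and it equals $\mu_k\theta^{\epsilon_k-1}$ because $\sum_{i+j=k}\mu_i\mu_j=0$. The same computation applies to \eqref{eq:astar}, where $\epsilon_n=0$. Differentiating the equations gives the bounds on the second derivatives.
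\end{proof}

\section{An approximate stationary solution}\label{sec:approx}

For $\bar\theta\in(0,\pi)$, consider the sectors $\Sigma_R\coloneqq\{r\ge R,\ \theta\le\bar\theta\}$. We look for an approximate solution of $\cL\psi=0$ of the form $\psi=e^{-U}$. Set
\[
\cR=\cR[U]\coloneqq\frac{\cL\psi}{\psi}=\tfrac12\bigl(|\nabla U|^2-\Delta U\bigr)+b-E,\qquad\cA\coloneqq\tfrac12\Delta-\nabla U\cdot\nabla,
\]
so that $\cL(\psi f)=\psi(\cA+\cR)f$. The principal part of $U$ will be
\[
U^\circ_E\coloneqq\sum_{0\le k<1/\kappa}r^{1-k\kappa}a_k(\theta)+\gamma_E\log r+\gamma'\log\log r.
\]

\begin{prop}\label{prop:U}
There is a function $U=U_E(r,\theta)$, continuous in $E$, with the following properties. For every $\bar\theta<\pi$ there is $R_0$ such that $U$ is $C^2$ on $\Sigma_{R_0}$ and, on this set:
\begin{enumerate}
\item $U-S=o(r)$, $\nabla U-\nabla S\to0$ and $\cR\to0$ as $r\to\infty$.
\item Uniformly for $\theta$ in compact subsets of $(0,\bar\theta]$, the Hessian of $U$ and $\cR$ are $O(1/r)$, and $U=U^\circ_E+C(E,\theta)+o(1)$ with $C(E,\theta)$ continuous.
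\item $\theta\partial_\theta U\ge c\,r\theta^{\alpha_*}-C$. For bounded $\zeta$, $\nabla U=ve_1+O(r^{-\kappa/2})$ and $\cR=O(r^{-1-\eta})$.
\item There is a $C^2$ function $K$ with values in $[0,\frac12]$ such that $K\to0$ as $r\to\infty$ and $\cA K\ge2|\cR|+r^{-2}$.
\end{enumerate}
\end{prop}

We use one expansion in the inner zone $\zeta\le2r^\delta$ and another in the outer zone $\zeta\ge r^\delta$. The exponent $\delta>0$ is small in terms of $\alpha$ and of the exponents of Section~\ref{sec:eik}. Once it is chosen, $\eta$ may depend on it. Errors in the outer zone are compared with
\[
\varrho\coloneqq r^{-1}\theta^{(\alpha\wedge2)/2-1}.
\]
For $\zeta\ge1$ we have $r^{-1}\le C\varrho$ and $(r\theta)^{-2}\le\varrho/\zeta$. For $\alpha<2$ we also have $r\theta^{1+\alpha/2}=\zeta^{1+\alpha/2}$ and $\theta^\alpha=r^{-\kappa}\zeta^\alpha=\varrho\,\zeta^{1+\alpha/2}$. Recall that, on functions of $(r,\theta)$,
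\[
\Delta=\partial_r^2+\tfrac{d-1}r\partial_r+r^{-2}\bigl(\partial_\theta^2+(d-2)\cot\theta\,\partial_\theta\bigr).
\]

\subsection{Near the axis}

Suppose that $\alpha<2$. Let $e^{-\Phi(|\cdot|)}$ be the ground state of $-\frac12\Delta+\beta|\cdot|^\alpha$ on $\R^{d-1}$. Then
\[
\Phi'^2-\Phi''-(d-2)\Phi'/\zeta=Q(\zeta)\coloneqq2\beta\zeta^\alpha-2\lambda.
\]
The function $y=\zeta^{(d-2)/2}e^{-\Phi}$ is the decaying solution of $y''=(Q+Q_1)y$, where $Q_1=O(\zeta^{-2})$. By the Liouville--Green theorem \cite[Chapter 6, Theorem 2.1]{Olv74}, it is a multiple of $Q^{-1/4}\exp(-\int\sqrt Q)(1+\epsilon)$, where
\[
|\epsilon|+Q^{-1/2}|\epsilon'|\le C\int_\zeta^\infty\bigl|Q^{-1/4}(Q^{-1/4})''-Q_1Q^{-1/2}\bigr|=O(\zeta^{-1-\alpha/2}).
\]
Expanding $\sqrt Q$, we get as $\zeta\to\infty$
\begin{equation}\label{eq:Phi}
\Phi=\sum_{0\le k<1/\kappa}\frac{\mu_k}{\epsilon_k}\zeta^{\epsilon_k}+\gamma_*\log\zeta+C_\Phi+O(\zeta^{-\eta}),\qquad
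\zeta\Phi'=\sum_{0\le k<1/\kappa}\mu_k\zeta^{\epsilon_k}+O(1).
\end{equation}
Let $\sigma$ be the primitive of $\sqrt{v^2+2\lambda r^{-\kappa}}$ such that
\begin{equation}\label{eq:sigma}
\sigma(r)=\sum_{0\le k<1/\kappa}a_k(0)r^{1-k\kappa}+\1_{\rm res}v_n\log r+O(r^{-\eta}).
\end{equation}
With $\mu_*\coloneqq\mu\1_{\{\alpha=2\}}$, define
\[
\Uin\coloneqq\begin{cases}
\sigma(r)+\frac{(d-1)\kappa}4\log r+\Phi(\zeta)-\frac12v\nu\,r\theta^2&\text{if }\alpha<2,\\[2pt]
vr+\gamma_E\log r+\frac12\mu_*r\theta^2&\text{if }\alpha\ge2.
\end{cases}
\]

\begin{lem}\label{lem:in}
In the inner zone, $\cR[\Uin]=O(r^{-1-\eta})$.
\end{lem}

\begin{proof}
Let $\alpha<2$. We have $\theta^2=r^{\kappa-2}\zeta^2$, and $\Phi',\Phi''$ grow polynomially. Up to errors $O((r^{-1-\kappa}+r^{\kappa-2})(1+\zeta)^C)$,
\begin{align*}
(\partial_r\Uin)^2&=v^2+2\lambda r^{-\kappa}+\tfrac{2v}r\bigl(\nu\zeta\Phi'+\tfrac{(d-1)\kappa}4\bigr),\\
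(r^{-1}\partial_\theta\Uin)^2&=r^{-\kappa}\Phi'^2-\tfrac{2v}{r}\nu\zeta\Phi',\\
\Delta\Uin&=r^{-\kappa}\bigl(\Phi''+(d-2)\Phi'/\zeta\bigr)+(d-1)v(1-\nu)/r.
\end{align*}
The terms of order $1/r$ cancel in $|\nabla\Uin|^2-\Delta\Uin$, since $1-\nu=\kappa/2$. What remains is $v^2+2\beta\theta^\alpha=2(E-b)+O(\theta^2)$. For small $\delta$ all errors are $O(r^{-1-\eta})$.

Let $\alpha\ge2$. Then
\[
|\nabla\Uin|^2-\Delta\Uin=v^2+(v\mu_*+\mu_*^2)\theta^2+\frac{2v\gamma_E-(d-1)(v+\mu_*)}{r}+O(\theta^4+r^{-2}).
\]
The third term vanishes by \eqref{eq:gamma}, and $(v\mu_*+\mu_*^2)\theta^2=2(1-b)+O(\theta^{2+\eta})$. We conclude using $\theta\le2r^{\delta-1/2}$.
\end{proof}

\subsection{Away from the axis}

For $\alpha<2$, normalize $a_*$ by $a_*=\gamma_*\log\theta+C_\Phi+O(\theta^\eta)$ and set $\Uout\coloneqq U^\circ_E+a_*(\theta)$.

For $\alpha\ge2$, let $\omega=\omega(r,\theta)\le\theta$ be defined by $\int_\omega^\theta g/g'=\log r$. It is the angle at which the gradient line of $S$ through $(r,\theta)$ crosses the unit sphere. With $j\coloneqq g'\sin^{d-2}$, set
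\[
\Uout\coloneqq S+\tfrac{d-1}2\log r+B,\qquad B\coloneqq\tfrac12\log\frac{j(\theta)}{j(\omega)}.
\]

\begin{lem}\label{lem:out}
In the outer zone, $\cR[\Uout]=O(r^{-\eta}\varrho)$, $\Uout$ satisfies Proposition~\ref{prop:U}(i)--(ii), and $\theta\partial_\theta\Uout=r\theta g'(1+o(1))+O(1)$. Where the two zones overlap, $Z\coloneqq\Uout-\Uin$ satisfies
\begin{equation}\label{eq:match}
Z=O(r^{-\eta}),\qquad|\theta\partial_\theta Z|+|r\partial_rZ|=O(1).
\end{equation}
\end{lem}

\begin{proof}
\textit{Case $\alpha<2$.} Expand $2\cR[\Uout]$ in powers of $r$. The coefficients of $r^0$, of $r^{-k\kappa}$ for $k<1/\kappa$, and of $r^{-1}$ vanish by \eqref{eq:eik}, \eqref{eq:ak} and \eqref{eq:astar}. By Lemma~\ref{lem:ak}, the remaining terms are of three kinds.
\begin{itemize}
\item The terms $r^{-k\kappa}T_{ij}$ with $k=i+j>1/\kappa$ are $O(r^{-k\kappa}+\varrho\zeta^{\epsilon_k})$, and $\epsilon_k<0$.
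\item For $i\ge1$, the Laplacian of $r^{1-i\kappa}a_i$, and the product of its gradient with that of $\gamma_E\log r+a_*$, are $O(\varrho\zeta^{-\alpha})$.
\item The Laplacian and the squared gradient of $\gamma_E\log r+a_*$ are $O((r\theta)^{-2})$.
\end{itemize}
Each is $O(r^{-\eta}\varrho)$ when $\zeta\ge r^\delta$. The other claims on $\Uout$ follow from $r^{-k\kappa}a_k'=O(g'\zeta^{-k\alpha})$ and $a_*'=O(1/\theta)$.

In the overlap, Lemma~\ref{lem:ak} gives
\[
r^{1-k\kappa}a_k(\theta)=r^{1-k\kappa}a_k(0)+\frac{\mu_k}{\epsilon_k}\zeta^{\epsilon_k}+O(\zeta^2\theta^\eta).
\]
Compare with \eqref{eq:Phi} and \eqref{eq:sigma}. The powers of $r$ and $\zeta$, the multiples of $\log\theta$ and the constants cancel in $Z$. So do the multiples of $\log r$, because
\[
\gamma_E=\1_{\rm res}v_n+\tfrac{(d-1)\kappa}4+\nu\gamma_*.
\]
The rest is $O(\zeta^2\theta^\eta+\zeta^{-\eta}+r\theta^2+r^{-\eta})$, which is a negative power of $r$ for small $\delta$. The expansions of $a_k'$, $a_*'$, $\Phi'$ and $\sigma'$ give the bound on the derivatives in the same way.

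\textit{Case $\alpha\ge2$.} Let $V=g'/g$. Then $\partial_\theta\omega=V(\omega)/V(\theta)$ and $r\partial_r\omega=-V(\omega)$, so $\nabla S\cdot\nabla\omega=0$. It follows that $A\coloneqq\Uout-S$ satisfies $2\nabla S\cdot\nabla A=\Delta S$, whence $2\cR[\Uout]=|\nabla A|^2-\Delta A$.

By Lemma~\ref{lem:g}(i) and $\omega\le\theta$, applying one or two of the operators $\theta\partial_\theta$, $r\partial_r$ to $\log\omega$ gives a bounded function. The same is then true for $B$. Thus $\cR[\Uout]=O((r\theta)^{-2})=O(r^{-\delta}\varrho)$, and $B=O(\log r)$. The claims on derivatives follow.

It remains to evaluate $B$. If $\alpha=2$, then $1/V(s)=v/(\mu s)+O(s^{\eta-1})$ and $j(s)=\mu s^{d-1}(1+O(s^\eta))$. Hence $B-\frac{(d-1)\mu}{2v}\log r$ is $O(\theta^\eta)$, and it converges as $r\to\infty$ for fixed $\theta$.

If $\alpha>2$, then $V(s)\sim\alpha\beta v^{-2}s^{\alpha-1}$ and $j(s)\sim\mu s^{\alpha+d-3}$. For fixed $\theta$ we get
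\[
\omega\sim\Bigl(\frac{v^2}{\alpha\beta(\alpha-2)\log r}\Bigr)^{1/(\alpha-2)},
\]
so $B-\gamma'\log\log r$ converges. Moreover $|B|\le C\log(\theta/\omega)\le C\theta^{\alpha-2}\log r$.

In both cases the convergence is locally uniform in $(E,\theta)$, which proves Proposition~\ref{prop:U}(ii) for $\Uout$. The bounds on $B$, together with $r(g-v-\frac12\mu_*\theta^2)=O(\zeta^2\theta^\eta)$, prove \eqref{eq:match}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:U}}

\begin{proof}
Put $u=\zeta r^{-\delta}$. Let $\chi$ be a smooth function of $u$, equal to $0$ for $u\le1$ and to $1$ for $u\ge2$, and set $U\coloneqq(1-\chi)\Uin+\chi\Uout$. In the overlap,
\[
|\nabla\chi|+|\nabla Z|=O((r\theta)^{-1}),\qquad\Delta\chi=O((r\theta)^{-2}),\qquad\nabla\chi\cdot\nabla\Uin=O(\varrho).
\]
Therefore $\cR[U]-(1-\chi)\cR[\Uin]-\chi\cR[\Uout]=O((r\theta)^{-2}+|Z|\varrho)$. By Lemmas~\ref{lem:in} and~\ref{lem:out},
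\begin{equation}\label{eq:res}
|\cR|\le Cr^{-1-\eta}+Cr^{-\eta}\varrho\,\1_{\{u\ge1\}}
\end{equation}
for some $\eta\in(0,1)$, which we now fix. Parts (i)--(iii) follow from these lemmas, \eqref{eq:Phi} and the formula for $\Uin$.

Part (iv). For large $r$ we have $\partial_rU\ge v/2$, so $\cA r^{-\eta/2}\ge cr^{-1-\eta/2}$. If $\alpha\ge2$, then $K=r^{-\eta/2}$ works by \eqref{eq:res}. If $\alpha<2$, take an even integer $N\ge2/\delta$ and set
\[
K\coloneqq r^{-\eta/2}-r^{-3\eta/4}k,\qquad k\coloneqq\log(1+u^N).
\]
The radial part of $\cA$, applied to $r^{-3\eta/4}k$, gives $O(r^{-1-3\eta/4}\log r)$. Let $k_1=\theta\partial_\theta k=Nu^N/(1+u^N)$, so that $\theta^2\partial^2_\theta k\le Nk_1$. By (iii), the angular part of $-\cA k$ is at least
\[
k_1\,\frac{c\zeta^{1+\alpha/2}-C}{(r\theta)^2}.
\]
This is at least $ck_1\varrho$ when $\zeta$ exceeds a large constant. Otherwise it is at least $-Cr^{-\delta N}\ge-Cr^{-2}$. Since $k_1\ge1$ for $u\ge1$, we obtain for large $r$
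\[
\cA K\ge cr^{-1-\eta/2}+cr^{-3\eta/4}\varrho\,\1_{\{u\ge1\}}.
\]
Together with \eqref{eq:res}, this proves (iv).
\end{proof}

\section{The Green function}\label{sec:green}

Let $G_E(y,x)\coloneqq\int_0^\infty e^{-Et}p_t(y,x)\diff t$, and write $\psi_E=e^{-U_E}$. This section proves two results. The first gives the asymptotics of $G$ and constructs $h_E$.

\begin{prop}\label{prop:green}
Let $\theta_0<\pi$. As $|x|\to\infty$ with $\theta(x)\le\theta_0$,
\[
G_E(z,x)/\psi_E(x)\longrightarrow H_E(z)\in(0,\infty),
\]
uniformly in the direction of $x$ and locally uniformly in $(E,z)$. The limit is continuous in $(E,z)$, and $h_E\coloneqq H_E/H_E(0)$ satisfies $P_th_E=e^{Et}h_E$.
\end{prop}

The second controls a moving source. It includes an exponential gain when the source is not closer to the axis than the target.

\begin{prop}\label{prop:source}
Let $\theta_0\in(0,\pi)$ and $\delta>0$. There are $c,\delta'>0$ such that, for every $\eps>0$, every large $x$ with $\theta(x)\le\theta_0+\delta'$, and every $y$ with $|y-x|\ge\delta|x|$,
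\[
G(y,x)\le C_\eps\psi(x)\exp\bigl(S(y)+\eps|y|-c|y|\1_{\{\theta(y)\ge\theta_0-\delta'\}}\bigr).
\]
\end{prop}

\subsection{Preliminary bounds}

We have $p^0_t\le p_t\le e^tp^0_t$. Comparing $p_1^0$ with $p^0_2$, we deduce that for $t\ge1$, $|x-x'|\le A$ and $|y-z|\ge1$,
\begin{equation}\label{eq:crude}
p_t(y,x')\le C_A\,p_{t+1}(y,x),\qquad G(y,z)\le Ce^{-v|y-z|/2}.
\end{equation}

\begin{lem}\label{lem:agmon}
Let $\eps>0$. Both $e^{-Et}p_t(y,x)$ for $t\ge1$, and $G(y,x)$ for $|x-y|\ge1$, are at most $C_\eps\exp(S(y)-S(x)+\eps|x|+\eps|y|)$.
\end{lem}

\begin{proof}
The function $S$ is Lipschitz, and $|\nabla S|^2=2(E-b)$ almost everywhere. Let $\tilde S$ be obtained by mollifying $(1-\eps)(S-M')_+$ at scale $M$. Then $|\Delta\tilde S|\le C/M$. If $M'\gg M$, then $b$ is almost constant at scale $M$ on the support of $\nabla\tilde S$. Taking first $M$ and then $M'$ large, we get $\cL e^{-\tilde S}\le-ce^{-\tilde S}$ on $\R^d$.

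Since $p_1(y,\cdot)\le Ce^{\tilde S(y)-\tilde S}$, it follows that $p_t(y,x)\le Ce^{(E-c)t+\tilde S(y)-\tilde S(x)}$ for $t\ge1$. For $t\le1$ and $|x-y|\ge1$, the same bound follows from the Gaussian one. It remains to integrate in $t$ and to rename $\eps$.
\end{proof}

We now build a barrier for the lateral boundary of the sector. Fix $0<\theta_0<\bar\theta<\pi$. For small $\eps_0,\mu'>0$, put $\theta_+=\theta_0+\eps_0<\bar\theta$ and
\[
F\coloneqq\chi(\theta)\exp\bigl(\mu'r(\theta-\theta_+)\bigr).
\]
Here $\chi$ is a smooth cutoff, equal to $0$ for $\theta\le\theta_+-4\eps_0$ and to $1$ for $\theta\ge\theta_+-3\eps_0$. By Proposition~\ref{prop:U}(i), the exponential factor $F_0$ satisfies, on the support of $\chi$,
\[
\cA F_0/F_0=-\mu'\bigl(g'+(\theta-\theta_+)g\bigr)+O(\mu'^2)+o(1).
\]
This is at most $-c$ for large $r$, once $\eps_0$ and then $\mu'$ are small. The cutoff contributes $O(e^{-3\eps_0\mu'r})$. Hence, after increasing $R_0$, for all $R\ge R_0$ and $0\le a\le2\eps_0$,
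\begin{equation}\label{eq:F}
e^{\mu'aR}\max\bigl(\cA F,(\cA+\cR)F\bigr)\le r^{-2}\quad\text{on }\Sigma_R.
\end{equation}
By Proposition~\ref{prop:U}(iv), the functions
\[
\Psi^+\coloneqq\psi\,(1-K+e^{\mu'aR}F),\qquad\Psi^-\coloneqq\psi\,(1+K-F)
\]
therefore satisfy $\cL\Psi^+\le0\le\cL\Psi^-$ on $\Sigma_R$.

\subsection{Proof of Proposition~\ref{prop:source}}

\begin{proof}
Call $y$ \emph{wide} if $\theta(y)\ge\theta_0-\delta'$. We choose $\delta_1\ll\delta$ and then $\delta'\ll\eps_0\delta_1$.

Suppose first that $|y|\ge(1-\delta_1)|x|$. Without the gain, the bound follows from Lemma~\ref{lem:agmon} and $U=S+o(r)$. If $y$ is wide, then $S(y)-S(x)\ge-C\delta_1|x|$, because $g$ is increasing and Lipschitz. Also $|y-x|\ge c\delta(|x|+|y|)$. The second bound in \eqref{eq:crude} then gives $G(y,x)\le Ce^{S(y)-S(x)-c|y|}$, as required.

Suppose now that $|y|\le(1-\delta_1)|x|$. Take $R=R_0\vee(|y|+1)$ and $a=\eps_0+3\delta'$. We claim that
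\begin{equation}\label{eq:compare}
G(y,x')\le C_\eps\exp\bigl(S(y)+\eps|y|-c|y|\1_{\{y\text{ wide}\}}\bigr)\Psi^+(x')
\end{equation}
for $x'\in\partial\Sigma_R$. On the lateral boundary, and on the part of the sphere $r=R$ where $\theta\ge\theta_0-2\delta'$, we have $\Psi^+\ge e^{cr}\psi$. There, \eqref{eq:compare} follows from Lemma~\ref{lem:agmon}. On the rest of the sphere we have $\Psi^+\ge\psi/2$, and the same lemma suffices if $y$ is not wide. If $y$ is wide, we use instead $G(y,x')\le C$ and
\[
S(x')\le Rg(\theta_0-2\delta')\le S(y)-c|y|+C.
\]
This proves the claim. By the maximum principle, \eqref{eq:compare} holds throughout $\Sigma_R$. At $x$,
\[
|x|(\theta(x)-\theta_+)+aR\le-(\eps_0-\delta')|x|+(\eps_0+3\delta')R\le0
\]
by the choice of $\delta'$. Hence $\Psi^+(x)\le2\psi(x)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:green}}

\begin{proof}
We may assume $\theta_0>0$. Let $z$ range over a compact set, take $R_0>|z|+1$, and put $q\coloneqq G(z,\cdot)/\psi$. Proposition~\ref{prop:source}, applied with a larger angle, shows that $q$ is bounded on $\Sigma_{R_0}$. On the lateral boundary $\Psi^-\le0$, so the maximum principle gives $G(z,\cdot)\ge c\Psi^-$. Thus $q\ge c$ for large $r$ and $\theta\le\theta_0$. We have to show that the oscillation of $q$ vanishes at infinity.

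Let $Y$ be the diffusion with generator $\cA$, and let $\tau$ be its exit time from $\Sigma_R$. It is finite, because the radial drift is at most $-c$. Since $|\cA q|=|\cR q|\le C\cA K$,
\begin{equation}\label{eq:repr}
q(x)=\E_xq(Y_\tau)+o_R(1),\qquad x\in\Sigma_R,
\end{equation}
where $o_R(1)\to0$ uniformly as $R\to\infty$.

\textit{Step 1: the diffusion arrives near the axis.} We show that there is a constant $A$ with the following property. For large $R$, and all $x$ with $\theta(x)\le\theta_0$ and $|x|$ large in terms of $R$,
\begin{equation}\label{eq:tight}
\P_x\bigl(|Y_\tau|=R,\ \theta(Y_\tau)\le\theta_0\bigr)\ge1-o_R(1),\qquad\P_x\bigl(|Y_\tau|=R,\ \zeta(Y_\tau)\le A\bigr)\ge\tfrac12.
\end{equation}
By \eqref{eq:F}, $\cA(F-K)\le0$. As $F\ge1$ on the lateral boundary, the probability of exiting through it is $o_R(1)$, from any point of $\Sigma_R$ with $\theta\le\theta_0$.

Next consider the nonnegative function
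\[
V_1\coloneqq(R\theta^2-C_1)(R/r)^\eps+C_1(2-R/r).
\]
Proposition~\ref{prop:U}(iii) gives $\cA\theta^2\le(C-cr\theta^{\alpha_*})/r^2$. For $\eps\in(0,1]$, the function $\cA r^{-\eps}$ lies between two positive constant multiples of $\eps r^{-\eps-1}$. Hence
\[
\cA V_1\le(C-cC_1)\frac R{r^2}+\frac{(R/r)^\eps}{r}\Bigl(-cR\theta^{\alpha_*}+C\eps(R\theta^2-C_1)_+\Bigr).
\]
This is nonpositive if $C_1$ is a large constant and $\eps$ is small in terms of $R$. We have $V_1=R\theta^2$ on the sphere $r=R$, and $V_1\to2C_1$ at infinity. So, for distant $x$,
\begin{equation}\label{eq:angle}
\E_x\bigl[R\,\theta(Y_\tau)^2;\ |Y_\tau|=R\bigr]\le3C_1.
\end{equation}
This proves the first part of \eqref{eq:tight}. It also proves the second if $\alpha\ge2$, since then $\zeta^2=r\theta^2$.

Let $\alpha<2$. By \eqref{eq:angle} at radius $2R$, with probability at least $\frac34$ the diffusion reaches the sphere $r=2R$ at a point where $\zeta\le CR^{(1-\kappa)/2}$. Consider
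\[
V_2\coloneqq e^{R^{1-\kappa}-r^{1-\kappa}}(\cosh\zeta-C_2)+C_2\ge0.
\]
Proposition~\ref{prop:U}(iii) now reads $\theta\partial_\theta U\ge c\zeta^{1+\alpha/2}-C$. It gives
\[
\cA V_2\le r^{-\kappa}e^{R^{1-\kappa}-r^{1-\kappa}}\bigl(C\cosh\zeta-c\zeta^{\alpha/2}\sinh\zeta-cC_2\bigr),
\]
which is nonpositive for a large constant $C_2$. At the point just described, $V_2\le C_2+1$. On the sphere $r=R$, $V_2=\cosh\zeta$. The strong Markov property and Markov's inequality complete the proof of \eqref{eq:tight}.

\textit{Step 2: contraction of the oscillation.} Let $\overline q$ and $\underline q$ be the supremum and infimum of $q$ on $\{r\ge R/2,\ \theta\le\theta_0\}$. Let $f$ be either $q-\underline q$ or $\overline q-q$. With $\ell=R^{\kappa/2}$, put
\[
\tilde f(\sigma,y)\coloneqq f\bigl((R+v\ell^2\sigma)e_1+\ell y\bigr),\qquad|\sigma|\le2\sigma_0,\quad|y|\le2A,
\]
where $\sigma_0$ is a small constant. On this cylinder $\tilde f\ge0$ and $\zeta$ is bounded. By Proposition~\ref{prop:U}(iii),
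\[
\partial_\sigma\tilde f=\tfrac12\Delta\tilde f+O(1)\cdot\nabla\tilde f+O(R^{\kappa-1-\eta}).
\]
Harnack's inequality gives $f\ge cf(x_R)-o_R(1)$ on $\{r=R,\ \zeta\le A\}$, where $x_R=(R-v\ell^2\sigma_0)e_1$. By \eqref{eq:repr} and \eqref{eq:tight}, $f(x)\ge cf(x_R)-o_R(1)$ for all distant $x$ with $\theta(x)\le\theta_0$.

Apply this to $q-\underline q$ at one distant point $x$ and to $\overline q-q$ at another, $x'$. Adding the two inequalities gives
\[
q(x')-q(x)\le(1-c)(\overline q-\underline q)+o_R(1).
\]
All constants are locally uniform in $(E,z)$. Take the supremum over $(E,z)$ in a compact set and let $R\to\infty$. The limiting oscillation is at most $1-c$ times itself, so it is zero. This proves the convergence, and $H$ is continuous as a locally uniform limit.

\textit{Step 3: the eigenfunction property.} We have
\[
G(z,x)=\int_0^te^{-Es}p_s(z,x)\diff s+e^{-Et}\int p_t(z,y)G(y,x)\diff y.
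\]
Divide by $\psi(x)$ and let $x\to\infty$ along the axis. The first integral and the contribution of $|y|>|x|/2$ are $O(e^{-c|x|^2})$, because $\int G(y,x)\diff y\le1/(E-1)$. For $|y|\le|x|/2$, Proposition~\ref{prop:source} justifies dominated convergence. Hence $H=e^{-Et}P_tH$.
\end{proof}

\section{The heat kernel at the front}\label{sec:heat}

Fix a unit vector $e$ with angle $\theta_0\in(0,\pi)$. Put $x_t\coloneqq m_{\theta_0}(t)e$. In the next two statements and their proofs, $E=E(\theta_0)$ and $\xi=\xi_e$.

\begin{prop}\label{prop:local}
There is $C_{\theta_0}>0$ such that, for all $s\in\R$ and $y,z\in\R^d$,
\[
p_{t-s}(z,x_t+y)\xrightarrow[t\to\infty]{}C_{\theta_0}h_E(z)e^{-Es-\xi\cdot y},
\]
locally uniformly in $y$. Moreover, $p_t(0,x_t+ae+y)\le Ce^{-ca}$ for large $t$, $a\ge0$ and $|y|\le1$.
\end{prop}

The next estimate replaces the second moment computation.

\begin{prop}\label{prop:key}
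For large $t$ and $1\le s\le t$,
\[
\int p_s(0,y)\bigl(1\wedge p_{t+1-s}(y,x_t)\bigr)^2\diff y\le C\bigl(e^{-cs}+e^{-c(t-s)}\bigr).
\]
\end{prop}

\subsection{Regularity at the diffusive scale}

\begin{lem}\label{lem:reg}
Let $\delta>0$ be small. Let $r=|x|$ be large, $|\theta(x)-\theta_0|\le\delta$ and $|y-x|\ge2\delta r$. For $E$ in a compact subset of $(1,\infty)$, set
\[
f(t,x')\coloneqq\frac{e^{-Et}p_t(y,x')}{\psi(x')}\1_{\{t>0\}},\qquad\Gamma\coloneqq\sup_{|x'-x|\le\delta r}\frac{G(y,x')}{\psi(x')}.
\]
Then, for all $t\in\R$ and $|t'-t|+|x'-x|\le c\sqrt r$,
\[
f(t,x)\le\frac{C\Gamma}{\sqrt r},\qquad|f(t',x')-f(t,x)|\le\frac{C\Gamma}{\sqrt r}\Bigl(\frac{|t'-t|+|x'-x|}{\sqrt r}\Bigr)^\eta.
\]
\end{lem}

\begin{proof}
On $\R\times B(x,\delta r)$ we have $\partial_tf=(\cA+\cR)f$. Let $\mathsf x(\cdot)$ solve $\mathsf x'=\nabla U(\mathsf x)$ with $\mathsf x(0)=x$. For a small constant $\sigma_0$, put
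\[
\tilde f(\sigma,z)\coloneqq f\bigl(t+r\sigma,\mathsf x(r\sigma)+\sqrt rz\bigr),\qquad|\sigma|<\sigma_0,\quad|z|<1.
\]
Then
\[
\partial_\sigma\tilde f=\tfrac12\Delta\tilde f+\sqrt r\bigl(\nabla U(\mathsf x)-\nabla U(\mathsf x+\sqrt rz)\bigr)\cdot\nabla\tilde f+r\cR\tilde f.
\]
The coefficients are bounded, by Proposition~\ref{prop:U}(ii). The spatial points involved lie in a tube of volume $O(r^{1+(d-1)/2})$, and $\int f(t',x')\diff t'\le\Gamma$ at each of them. The Jacobian of the change of variables is $r^{1+d/2}$, so $\|\tilde f\|_{L^1}\le C\Gamma r^{-1/2}$. Both claims follow from the H\"older estimate, since $(t',x')$ corresponds to a point with $|\sigma|+|z|\le C(|t'-t|+|x'-x|)/\sqrt r$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}

\begin{proof}
\textit{Step 1: the saddle point.} Write $w=w(\theta_0)$, and evaluate all functions of the angle at $\theta_0$. Consider
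\[
\Theta(E',\varpi,\epsilon)\coloneqq E'-\sum_{0\le k<1/\kappa}\epsilon^k\varpi^{1-k\kappa}a_k(\theta_0;E').
\]
At $(E,w,0)$, Lemmas~\ref{lem:g} and~\ref{lem:speed} give $\Theta=\partial_{E'}\Theta=0$, $\partial^2_{E'}\Theta=-w\ddot g>0$ and $\partial_\varpi\Theta=-g$. For $(\varpi,\epsilon)$ near $(w,0)$, the function $\Theta$ thus has a critical point $\hat E(\varpi,\epsilon)$ near $E$, which is $C^1$. The critical value $\Xi(\varpi,\epsilon)$ is $C^2$, and $\partial_\varpi\Xi(w,0)=-g$. If $\alpha\ge2$, it does not depend on $\epsilon$. If $\alpha<2$, it is analytic, and the coefficients in \eqref{eq:m} are defined by
\begin{equation}\label{eq:ck}
\Xi\Bigl(w-\sum_{k\ge1}c_k(\theta_0)\epsilon^k,\ \epsilon\Bigr)=0.
\end{equation}
In particular $c_1=w^{1-\kappa}a_1/g$. Solving \eqref{eq:ak} for $k=1$ gives \eqref{eq:c1}.

Let $r=|x_t|$ and $E_t\coloneqq\hat E(r/t,t^{-\kappa})$, so that $E_t-E=O(t^{-\eta})$. By \eqref{eq:m} and \eqref{eq:ck},
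\[
E_tt-\sum_{0\le k<1/\kappa}r^{1-k\kappa}a_k(\theta_0;E_t)=t\,\Xi(r/t,t^{-\kappa})=(\gamma_E+\tfrac12)\log t+\gamma'\log\log t+\text{const}+o(1).
\]
With Proposition~\ref{prop:U}(ii), this shows that
\begin{equation}\label{eq:norm}
r^{-1/2}e^{E_tt}\psi_{E_t}(x_t)\quad\text{converges to a limit in }(0,\infty).
\end{equation}

\textit{Step 2: a central limit theorem.} Let $T$ be a random variable with density $s\mapsto e^{-E_ts}p_s(z,x_t)/G_{E_t}(z,x_t)$. We have $\dot U^\circ_{E_t}(x_t)=t+O(\log t)$, and $\ddot U^\circ_{E'}(x_t)=r(\ddot g+o(1))$ as $E'\to E$ and $t\to\infty$. By Propositions~\ref{prop:green} and~\ref{prop:U}(ii), for every real $u$,
\[
\E\,e^{-u(T-t)/\sqrt r}=e^{ut/\sqrt r}\,\frac{G_{E_t+u/\sqrt r}(z,x_t)}{G_{E_t}(z,x_t)}\longrightarrow e^{|\ddot g|u^2/2}.
\]
Thus $(T-t)/\sqrt r$ converges in law to a centred Gaussian variable with variance $|\ddot g|$.

\textit{Step 3: the local limit.} Apply Lemma~\ref{lem:reg} with energy $E_t$ and source $z$. The constant $\Gamma$ is bounded, by Proposition~\ref{prop:green}. So the densities of $(T-t)/\sqrt r$ are equicontinuous, and they converge locally uniformly. The same lemma allows us to move $(t,x_t)$ by a bounded amount. We obtain
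\[
\sqrt r\,\frac{e^{-E_t(t-s)}p_{t-s}(z,x_t+y)}{\psi_{E_t}(x_t+y)}\longrightarrow\frac{H_E(z)}{\sqrt{2\pi|\ddot g|}}.
\]
Since $\psi_{E_t}(x_t+y)/\psi_{E_t}(x_t)\to e^{-\xi\cdot y}$, the first claim follows from \eqref{eq:norm}.

Lemma~\ref{lem:reg} and \eqref{eq:norm} also give, for all $s>0$ and all $x'$ with angle close to $\theta_0$ and $|x'|\ge r/2$,
\begin{equation}\label{eq:upper}
p_s(0,x')\le Ce^{-E_t(t-s)}\psi_{E_t}(x')/\psi_{E_t}(x_t).
\end{equation}
The second claim follows, because $e\cdot\nabla U_{E_t}\ge c$ along the tube.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

\begin{proof}
Write $\tau=t+1-s$, $r=|x_t|$ and $b_0=b(\theta_0)$. We use that $(1\wedge p)^2\le p^{1+\eta}$ for every $\eta\in[0,1]$. We split the integral according to whether $|y-x_t|\le\delta r$, where $\delta$ is chosen in Step 1.

\textit{Step 1: points near $x_t$.} By \eqref{eq:fast}, there is $\eta>0$ with $b_0<|\xi|^2/(2(1+\eta))$. Let $\eps>0$ be small in terms of $\eta$. Choose $\delta_2$ such that $b\le b_0+\eps$ and $|\nabla U_{E_t}-\xi|\le\eps$ on $B(x_t,\delta_2r)$, for large $t$. By \eqref{eq:upper}, for $|z|\le\delta_2r$,
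\begin{equation}\label{eq:near}
p_s(0,x_t+z)\le C\exp\bigl(-E\tau-\xi\cdot z+\eps(\tau+|z|)\bigr).
\end{equation}
A Brownian bridge of duration $\tau$ between two points of $B(x_t,\delta_2r/2)$ leaves $B(x_t,\delta_2r)$ with probability at most $Ce^{-c\delta_2^2r^2/\tau}$. This is at most $Ce^{-\tau}$ for $\tau\le\delta_3t$, if $\delta_3$ is small. For such $\tau$ and $|z|\le\delta_2r/2$,
\[
p_\tau(x_t+z,x_t)\le Ce^{(b_0+\eps)\tau}p^0_\tau(z).
\]
Raise this to the power $1+\eta$, multiply by \eqref{eq:near} and integrate in $z$. Using $E=b_0+|\xi|^2/2$, we get at most
\[
C\exp\Bigl(\tau\Bigl[\eta b_0-\frac{\eta|\xi|^2}{2(1+\eta)}+O(\eps)\Bigr]\Bigr)\le Ce^{-c\tau}.
\]
For $\tau\ge\delta_3t$, we use \eqref{eq:near} and $\int p_\tau(y,x_t)\diff y\le e^\tau$. The integral over $|y-x_t|\le\delta r$ is then at most $C\exp(-(E-1-\eps)\tau+C\delta r)$. This is at most $Ce^{-c\tau}$ if we fix $\delta\le\delta_2/2$ small in terms of $\delta_3$.

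\textit{Step 2: points far from $x_t$.} Let $|y-x_t|>\delta r$. We combine Lemma~\ref{lem:reg} on a small enough ball, Proposition~\ref{prop:source} and \eqref{eq:norm}, all with energy $E_t$. Since $E_t\to E$ and $0\le\dot g\le C$, there are $c_0,\delta'>0$ such that, for every $\eps>0$ and large $t$,
\begin{equation}\label{eq:far}
p_\tau(y,x_t)\le C_\eps\exp\bigl(-Es+S_E(y)+\eps(s+|y|)-c_0|y|\1_{\{\theta(y)\ge\theta_0-\delta'\}}\bigr).
\end{equation}
By Lemma~\ref{lem:agmon}, for any $E'>1$,
\begin{equation}\label{eq:far2}
p_s(0,y)\le C_\eps\exp\bigl(E's-S_{E'}(y)+\eps|y|\bigr).
\end{equation}

If $\theta(y)\ge\theta_0-\delta'$, take $E'=E-\eta$. The product of \eqref{eq:far} and \eqref{eq:far2} is at most
\[
C_\eps\exp\bigl(-\eta s-(c_0-C\eta)|y|+2\eps(s+|y|)\bigr).
\]

If $\theta(y)<\theta_0-\delta'$, take $E'=(1+\eta)E-\eta^2$. By concavity in the energy, on $[0,\theta_0-\delta']$,
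\[
g_{E'}-(1+\eta)g_E\ge\eta\bigl(E\dot g_{E'}-g_E-\eta\dot g_{E'}\bigr)\ge c\eta
\]
for small $\eta$. The last inequality holds because $E\dot g_E-g_E$ is bounded below there, by Lemma~\ref{lem:speed}. Hence
\[
p_s(0,y)\,p_\tau(y,x_t)^{1+\eta}\le C_\eps\exp\bigl(-\eta^2s-c\eta|y|+3\eps(s+|y|)\bigr).
\]

Choose first $\eta$ and then $\eps$ small. In both cases the integral in $y$ is at most $Ce^{-cs}$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

For a nonnegative, continuous, compactly supported function $\phi$, we use McKean's representation: $u(t,y)=1-\E_y\exp(-\sum_{u'\in\cN(t)}\phi(X_{u'}(t)))$ is the mild solution of
\begin{equation}\label{eq:kpp}
\partial_tu=\tfrac12\Delta u+b\,u(1-u),\qquad u(0,\cdot)=1-e^{-\phi}.
\end{equation}

\subsection{The limit process}

Let $e$ have angle $\theta\in(0,\pi)$, with $E=E(\theta)$ and $\xi=\xi_e$. Let $u^e_\phi$ solve \eqref{eq:kpp} with $b$ replaced by the constant $b(\theta)$. Set
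\[
\Lambda_e^L(\phi)\coloneqq e^{-EL}\int e^{-\xi\cdot y}u_\phi^e(L,y)\diff y.
\]

\begin{lem}\label{lem:Pi}
As $L\to\infty$, $\Lambda^L_e(\phi)$ decreases to a limit $\Lambda_e(\phi)$, which is positive if $\phi\ne0$. The process $\Pi_e(a)$ exists, its Laplace functional is $e^{-a\Lambda_e(\phi)}$, and its mean measure is at most $ae^{-\xi\cdot y}\diff y$. Moreover, $\Lambda_e(\phi(\cdot-y))=e^{-\xi\cdot y}\Lambda_e(\phi)$.
\end{lem}

\begin{proof}
By \eqref{eq:fast}, $e^{-EL-\xi\cdot y}u^e_\phi(L,y)$ solves the forward equation of a Brownian motion with drift $-\xi$, killed at rate $b(\theta)u^e_\phi$. Hence
\[
\Lambda^L_e(\phi)=\int e^{-\xi\cdot y}(1-e^{-\phi(y)})\,\E_0\exp\Bigl(-b(\theta)\int_0^Lu^e_\phi(s,y+B_s-\xi s)\diff s\Bigr)\diff y.
\]
By the first moment bound, $u^e_\phi(s,y+B_s-\xi s)\le\exp((b(\theta)-|\xi|^2/2)s+o(s))$ almost surely. This is integrable by \eqref{eq:fast}, so the limit is positive.

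The processes which define $\Pi_e(a)$ have Laplace functionals $e^{-a\Lambda^L_e(\phi)}$. They all have mean measure $ae^{-\xi\cdot y}\diff y$, so they are tight and converge. The last claim is a change of variables.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Take distinct directions $e^1,\dots,e^k$ with angles $\theta_i\in(0,\pi)$, and test functions $\phi_i$ as above. Write $x^i_t=m_{\theta_i}(t)e^i$, and index the other quantities by $i$ in the same way. Let $u$ solve \eqref{eq:kpp} with $\phi=\sum_i\phi_i(\cdot-x^i_t)$. Put $\bar u_i(\tau,\cdot)=P_\tau(1-e^{-\phi_i(\cdot-x^i_t)})$, so that $u\le1\wedge\sum_i\bar u_i$.

By \eqref{eq:crude}, $u(\tau,y)^2\le C\sum_i(1\wedge p_{\tau+1}(y,x^i_t))^2$ for $\tau\ge1$. Proposition~\ref{prop:key} then gives, for $1\le s\le t-1$,
\begin{equation}\label{eq:square}
\int p_s(0,y)u(t-s,y)^2\diff y\le C\bigl(e^{-cs}+e^{-c(t-s)}\bigr).
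\end{equation}
Fix $L\ge1$. In Steps 1 and 2, $\|\cdot\|$ is the norm of $L^1(p_L(0,y)\diff y)$.

\textit{Step 1: intermediate times.} By Duhamel's formula and \eqref{eq:square},
\begin{equation}\label{eq:duhamel}
\|P_{t-2L}u(L,\cdot)-u(t-L,\cdot)\|=\int_L^{t-L}\!\!\int p_s(0,y)b(y)u(t-s,y)^2\diff y\diff s\le Ce^{-cL}.
\end{equation}

\textit{Step 2: the two ends.} We claim that, for $\|\cdot\|$,
\begin{equation}\label{eq:ends}
P_{t-2L}u(L,\cdot)\xrightarrow[t\to\infty]{}\sum_iC_{\theta_i}\Lambda^L_i(\phi_i)e^{-E_iL}h_{E_i}.
\end{equation}
Write $u=\sum_iu_i$ with $u_i=u\bar u_i/\sum_j\bar u_j\le\bar u_i$. Around $x^i_t$, the rate $b$ converges locally uniformly to $b(\theta_i)$, and the other points $x^j_t$ move away. Hence $u_i(L,x^i_t+y')\to u^{e^i}_{\phi_i}(L,y')$ for each $y'$. Likewise, $\bar u_i(L,x_t^i+y')$ converges to the solution of the linear equation with constant rate.

By Proposition~\ref{prop:local}, the functions
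\[
(y,y')\longmapsto p_L(0,y)\,p_{t-2L}(y,x^i_t+y')\,\bar u_i(L,x^i_t+y')
\]
converge pointwise. Their integral is $\bar u_i(t,0)$, which tends to $C_{\theta_i}\int e^{-\xi_i\cdot y}(1-e^{-\phi_i(y)})\diff y$. This is also the integral of their limit, because $P_Lh_{E_i}(0)=e^{E_iL}$ and $E_i=b(\theta_i)+|\xi_i|^2/2$. By Scheff\'e's lemma they converge in $L^1$. They dominate the same functions with $u_i$ in place of $\bar u_i$, so these converge in $L^1$ as well. Integrating in $y'$ gives \eqref{eq:ends}.

\textit{Step 3: the Laplace functional.} Let $(\mathcal F_s)$ be the filtration of the BBM. By the branching property,
\[
\E\Bigl[e^{-\sum_i\langle\cE^{e^i}_t,\phi_i\rangle}\Bigm|\mathcal F_L\Bigr]=\prod_{u'\in\cN(L)}\bigl(1-u(t-L,X_{u'}(L))\bigr).
\]
For numbers $q_j\in[0,1]$, we have $|\prod_j(1-q_j)-e^{-\sum_jq_j}|\le\sum_jq_j^2$. Apply the many-to-one formula, \eqref{eq:square} with $s=L$, \eqref{eq:duhamel} and \eqref{eq:ends}. This yields
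\[
\limsup_{t\to\infty}\E\Bigl|\E\Bigl[e^{-\sum_i\langle\cE^{e^i}_t,\phi_i\rangle}\Bigm|\mathcal F_L\Bigr]-e^{-\sum_iC_{\theta_i}\Lambda^L_i(\phi_i)W^{E_i}_L}\Bigr|\le Ce^{-cL}.
\]
Let $L\to\infty$. For every bounded $\mathcal F_s$-measurable variable $\Upsilon$, and then by approximation for every bounded $\mathcal F_\infty$-measurable one,
\begin{equation}\label{eq:laplace}
\E\Bigl[\Upsilon e^{-\sum_i\langle\cE^{e^i}_t,\phi_i\rangle}\Bigr]\longrightarrow\E\Bigl[\Upsilon\prod_ie^{-C_{\theta_i}W^{E_i}\Lambda_i(\phi_i)}\Bigr].
\end{equation}
By Lemma~\ref{lem:Pi}, this is the stated convergence.

\textit{Step 4: positivity of the shift.} Take $k=1$ and $\phi_1\neq0$, and drop the index. By \eqref{eq:duhamel}, \eqref{eq:ends} and Lemma~\ref{lem:Pi}, for a large fixed $L$,
\[
\liminf_{t\to\infty}P_Lu(t-L,\cdot)(0)\ge C_\theta\Lambda_e(\phi)-Ce^{-cL}>0.
\]
Since $u$ is a supersolution of the heat equation, $u(t,0)\ge e^{-L}P_Lu(t-L,\cdot)(0)$. So $\liminf_tu(t,0)>0$, and \eqref{eq:laplace} shows that $\P(W^E>0)>0$.

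Let $f(z)=\P_z(W^E>0)$. By the branching property, $f$ is a stationary solution of \eqref{eq:kpp}. It is thus superharmonic, and positive since it is not identically zero. The bounded supermartingale $f(B_t)$ converges. By tail triviality of Brownian motion, its limit is a constant $f_\infty$, which does not depend on the starting point, and $f\ge f_\infty$.

Take a ball contained in the cone $\{b\ge\frac12\}$, of a fixed radius so large that the principal Dirichlet eigenvalue of $-\frac12\Delta$ is less than $\frac14$. If $f\le\frac12$ on this ball, then $\frac12\Delta f+\frac14f\le0$ there, which is impossible for a positive function. By Harnack's inequality, $f\ge c$ at the centre of each such ball. These centres fill a cone, which $B$ visits at arbitrarily large times. Hence $f_\infty>0$.

Finally, $\int_0^\infty(bf(1-f))(B_t)\diff t$ has expectation at most $1$ by It\^o's formula, while $\int_0^\infty b(B_t)\diff t=\infty$ almost surely. Therefore $f_\infty=1$, and $f\equiv1$.
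\end{proof}

\subsection{Proof of Corollary~\ref{cor:gumbel}}

\begin{proof}
Let $A_y$ be the set of points $x$ within distance $1$ of $\R e$ such that $x\cdot e>y$. By Proposition~\ref{prop:local}, $\E\,\cE^e_t(A_a)\le Ce^{-ca}$ for $a\ge0$. By Lemma~\ref{lem:Pi}, the limit process satisfies a similar bound and does not charge $\partial A_y$. Theorem~\ref{thm:main} therefore gives
\[
\P(\cE^e_t(A_y)=0)\longrightarrow\E\exp\bigl(-C_\theta W^{E(\theta)}\Lambda^*(y)\bigr),
\]
where $\Lambda^*(y)$ is the supremum of $\Lambda_e(\phi)$ over the functions $\phi$ supported in the interior of $A_y$. By Lemma~\ref{lem:Pi} and \eqref{eq:fast},
\[
0<\Lambda^*(y)\le\int_{A_y}e^{-\xi\cdot x}\diff x<\infty,\qquad\Lambda^*(y)=e^{-g_{E(\theta)}(\theta)y}\Lambda^*(0).
\]
The result follows with $C'_\theta=C_\theta\Lambda^*(0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:shape}}

\begin{proof}
The properties of $w$ were proved in Lemma~\ref{lem:speed}. Fix $\eps>0$.

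For each $\theta\in[0,\pi]$ there is $E>1$ with $(1+\eps)w(\theta)g_E(\theta)>E$, and this inequality persists near $\theta$. Cover $[0,\pi]$ by finitely many such neighbourhoods, and apply Lemma~\ref{lem:agmon} on each. We get $p_t(0,x)\le Ce^{-c|x|}$ for all $x\notin(1+\eps)t\cC$ and $t\ge1$. So the expected number of particles outside $(1+\eps)t\cC$ tends to $0$.

Conversely, $\cC$ has a finite $\eps$-dense subset made of points $y=s\,w(\theta)e$, where $s\in(0,1)$ and $e$ is a unit vector with angle $\theta\in(0,\pi)$. By Corollary~\ref{cor:gumbel} and the positivity of $W^{E(\theta)}$, with probability tending to $1$ there is a particle within distance $\eps t$ of $ty$ at time $st$. Follow one line of descent of this particle, choosing a child at random at each branching event. This line is a Brownian motion, so it moves by $O_\P(\sqrt t)$ until time $t$. Hence, with probability tending to $1$, every point of $\cC$ is within distance $3\eps$ of $\{X_u(t)/t:u\in\cN(t)\}$.
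\end{proof}

\end{document}
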